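\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{runex}{Running Example, Part}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bank}{\mathsf{bank}}
\newcommand{\bin}{\mathsf{bin}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\serve}{\mathsf{serve}}

\title{The Zero-Cost Problem for Mean-Payoff Games with\\ Partial Observation is Decidable (EXPTIME-Complete)}
\author{Claude}
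\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one can decide whether a controller with partial observation can keep the long-run average of hidden non-negative costs at zero, and that this problem is EXPTIME-complete. For arbitrary thresholds, mean-payoff games with partial observation are undecidable. We also prove a gap: the optimal cost of $t$ rounds is either linear in $t$ or $O(t^{1-\gamma})$ for some $\gamma>0$. As an application, deciding whether the minimiser of a matrix multiplication game over the non-negative integers can enforce subexponential growth is EXPTIME-complete. The proof goes through games on piles of tokens, which we solve by a recursion that records only which piles have linear size.
\end{abstract}

\section{Introduction}

In a mean-payoff game, a controller and its environment move along the edges of a weighted graph, and the controller tries to minimise the long-run average weight~\cite{EM79,ZP96}. These games are a standard model for the synthesis of systems that consume a resource or make occasional errors. A controller usually sees its environment through sensors only. This leads to games with partial observation~\cite{Rei84,CDHR07}, in which neither the current state nor the cost incurred need be visible.

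The basic question is the threshold problem: can the controller guarantee an average cost of at most a given number? The answer depends strongly on what the controller sees.
\begin{itemize}
\item With full observation, the problem is in $\mathrm{NP}\cap\mathrm{coNP}$~\cite{ZP96}.
\item With partial observation it is undecidable, whether the average is defined by an upper or a lower limit. This is due to Degorre, Doyen, Gentilini, Raskin and Toru\'nczyk~\cite{DDGRT10} and to Hunter, Pauly, P\'erez and Raskin~\cite{HPPR18}.
\item Decidability is recovered when the weights are visible~\cite{DDGRT10}, for classes of games in which a finite cycle-forming game determines the winner~\cite{HPPR18}, and for some window objectives~\cite{HPR18}.
\end{itemize}

We restrict the threshold and leave the game arbitrary. The \emph{zero-cost problem} asks whether, when all costs are non-negative, the controller can guarantee average cost zero. If costs count errors, it asks for a controller whose error frequency vanishes. This is weaker than asking for boundedly many errors, and the controller may need infinite memory. The problem is the worst-case counterpart of the value~1 problem, which is undecidable even for probabilistic automata~\cite{GO10}.

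The closest earlier work concerns blind controllers. There a strategy is a word, and the worst-case cost of a finite word is computed by a max-plus automaton. Colcombet, Daviaud and Zuleger~\cite{CDZ14} compute the asymptotic growth of such automata. Daviaud, Purser and Tcheng~\cite{DPT25} decide in polynomial space whether one max-plus automaton is big-O of another, which includes deciding whether the cost is at least linear in the length of the word. Both results use Simon's factorisation theorem~\cite{Sim90}, applied to a word that is known in full. They do not cover a controller that reacts to observations chosen by an opponent. To our knowledge, decidability of the zero-cost problem was open in that setting.

We show that the problem is EXPTIME-complete, so it is no harder than safety under partial observation. We also show that its natural variants coincide: average cost zero is achievable exactly when finite-memory strategies achieve arbitrarily small average cost, and exactly when the optimal cost of $t$ rounds is $o(t)$. In that case a single strategy pays $O(t^{1-\gamma})$ for some $\gamma>0$.

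The result applies to the matrix multiplication games of Asarin, Cervelle, Degorre, Dima, Horn and Kozyakin~\cite{ACDDHK16}, a two-player form of the joint spectral radius (see also~\cite{AGM24}). Comparing their value with $1$ is undecidable for integer matrices and for non-negative rational matrices, and comparing it with $2$ is undecidable for non-negative integer matrices~\cite{ACDDHK16}. For non-negative integer matrices and the threshold $1$, Jungers, Protasov and Blondel~\cite{JPB08} solved the case in which only the maximiser plays. We solve the two-player case.

Three ingredients come from earlier work: knowledge sets~\cite{Rei84}, the selection of one predecessor per state to obtain a narrow tree of runs~\cite{MS95}, and an abstraction that keeps only the quantities of maximal growth rate, as the flattening operation of~\cite{DPT25} does. The new ingredient is a recursion that takes the place of factorisation trees. It removes piles of tokens that are already large and leaves a game of the same kind with fewer piles.

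\paragraph*{Organisation of the paper}
Section~\ref{sec:games} defines the games and a running example. Section~\ref{sec:main} states the main theorem and proves the lower bound. Section~\ref{sec:piles} reduces the upper bound to pile games. Section~\ref{sec:procedure} gives the decision procedure, and Sections~\ref{sec:eve} and~\ref{sec:adam}, which are independent of each other, prove it correct. Section~\ref{sec:matrices} treats matrix multiplication games. Section~\ref{sec:liminf} settles the simpler variant in which the average is a lower limit.

\section{Games with partial observation}
\label{sec:games}

The controller is called Eve and her opponent Adam. Eve always minimises.

\begin{defi}
A \emph{game with partial observation} consists of finite sets $Q$, $\Sigma$ and $\Gamma$ of states, actions and observations, an initial state $q_0$, a map $\obs:Q\to\Gamma$, a transition relation $\Delta\subseteq Q\times\Sigma\times Q$, and costs $\kappa:\Delta\to\N$ written in binary. Every state has at least one successor under every action.
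\end{defi}

A \emph{strategy} is a map $\sigma:\Gamma^*\to\Sigma$. It has \emph{finite memory} if a finite automaton with outputs computes it. A path $\pi=q_0a_1q_1a_2q_2\cdots$ along $\Delta$ is \emph{consistent} with $\sigma$ if $a_{i+1}=\sigma(\obs(q_1)\cdots\obs(q_i))$ for all $i\ge0$. We write $\kappa_t(\pi)$ for the total cost of the first $t$ transitions. The \emph{mean cost} of $\pi$ is $\limsup_t\kappa_t(\pi)/t$. The optimal cost of $t$ rounds is
\[
\val(t)=\min_\sigma\ \max_{\pi\text{ consistent with }\sigma}\ \kappa_t(\pi).
\]

\begin{runex}
The following game is a variant of an example in~\cite{HPPR18}. A machine is healthy (state $1$, initial), faulty (state $2$) or permanently repaired (state $3$), and there is only one observation. The transitions, labelled by action and cost, are
\[
1\xrightarrow{\wait:0}1,\quad 1\xrightarrow{\wait:0}2,\quad 2\xrightarrow{\wait:1}2,\quad
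1\xrightarrow{\serve:1}1,\quad 2\xrightarrow{\serve:0}3,
\]
with loops of cost $0$ on state $3$. Serving every $s$ rounds costs at most $t/s+s$ in $t$ rounds. Conversely, $j$ services cost $j$ on one path, and leave a waiting period that costs at least $(t-j)/(j+1)-1$ on another. So $\val(t)=\Theta(\sqrt t)$. Eve obtains mean cost zero by serving infinitely often with growing gaps. No finite-memory strategy obtains it.
\end{runex}

\section{Decidability of the zero-cost problem}
\label{sec:main}

The \emph{zero-cost problem} asks whether Eve has a strategy all of whose consistent paths have mean cost $0$.

\begin{thm}\label{thm:main}
The zero-cost problem is EXPTIME-complete. Moreover, every game with partial observation satisfies exactly one of the following statements.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item There are $K,\gamma>0$ and a strategy whose consistent paths satisfy $\kappa_t(\pi)\le Kt^{1-\gamma}$ for all $t\ge1$. For every $\varepsilon>0$, some finite-memory strategy guarantees mean cost at most $\varepsilon$.
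\item There is $c>0$ such that every strategy has a consistent path of mean cost at least $c$, and $\val(t)\ge ct$ for all large $t$.
\end{enumerate}
\end{thm}

We prove the upper bound in a slightly more general form. An \emph{automaton game} is given by a finite automaton $\cA$ over an alphabet $\Sigma\times\Gamma$, with states $Q$, a non-empty set $I$ of initial states, and a weight in $\N$ on each transition. In each round Eve chooses $a\in\Sigma$ and then Adam chooses $o\in\Gamma$. Both players see all moves, and a play is a word over $\Sigma\times\Gamma$. For a finite play $w$, let $g(w)$ be the largest weight of a run on $w$ from $I$, or $-\infty$ if there is no run. Thus $\cA$ is a max-plus automaton in which all states are final. The mean weight of an infinite run is again defined by an upper limit.

\begin{thm}\label{thm:automaton}
Every automaton game satisfies exactly one of the following statements, and one can decide which in exponential time.
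\begin{enumerate}
\item[{\normalfont(E)}] There are $K,\gamma>0$ and a strategy of Eve under which $g(w)\le K|w|^{1-\gamma}$ for every non-empty finite play $w$. For every $\varepsilon>0$, she has a finite-memory strategy under which $g(w)\le\varepsilon|w|+O(1)$.
\item[{\normalfont(A)}] There is $c>0$ with two properties. Adam has a strategy under which every infinite play has a run from $I$ of mean weight at least $c$. He also has a strategy under which, for all large $t$, every play of length $t$ has a prefix $w$ with $g(w)\ge ct$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:hard}
The zero-cost problem is EXPTIME-hard.
\end{prop}

\begin{proof}
Given a game with partial observation and a set $F$ of states, it is EXPTIME-hard to decide whether Eve has a strategy all of whose consistent paths avoid $F$~\cite{Rei84,BD08}. Make the states of $F$ absorbing, with cost $1$ on their loops, and give cost $0$ to all other transitions. The average cost of a path tends to $0$ if the path avoids $F$, and to $1$ otherwise.
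\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:automaton}]
Let $I=\{q_0\}$. For each $(p,a,q)\in\Delta$, give $\cA$ a transition from $p$ to $q$ with letter $(a,\obs(q))$ and the same weight. Eve has the same strategies in both games, since her past actions are determined by the past observations. The paths consistent with a strategy are the runs on the plays consistent with it. Hence (E) implies~(1). Also (A) implies~(2), because a finite consistent path can always be extended and costs are non-negative. Hardness is Proposition~\ref{prop:hard}.
\end{proof}

\begin{rem}
With arbitrary integer costs, Theorem~\ref{thm:main} decides whether Eve can guarantee the least mean $\mu$ of a reachable cycle. Subtract $\mu$ from all costs, clear the denominator, and reweight by shortest distances from $q_0$. All reachable costs become non-negative, and the reweighting does not change mean costs.
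\end{rem}

\section{Pile games}
\label{sec:piles}

\subsection{Proof schema}

This subsection is informal. We first let Adam choose, in each round, one predecessor for each state that the automaton can be in. The chosen runs form a narrow tree. We view each unit of weight as a token, and put two tokens on the same pile when they lie on the same chosen runs. Piles are merged and discarded but never copied. Adam wants a fixed fraction of the tokens to survive, measured against the elapsed time.

We then record only which piles are large, meaning of size proportional to the time. A large pile does not stay large for free. Adam's play is therefore divided into epochs of geometrically growing length. During an epoch he holds a set $O$ of old large piles and builds a set $N$ of new ones. Once $N$ suffices on its own, he starts the next epoch.

Building new large piles is again a game on piles. In this game the piles of $O\cup N$ can be removed. Tokens added to $N$ are of no further use, and tokens added to $O$ can all be counted together in a permanent \emph{bank}. Since $O\cup N$ is not empty, the new game has fewer piles. One difficulty remains: the bank may be the only large place, and then there is no pile to remove. In that case Adam forgets the past and restarts with a fresh clock. This is harmless, because the bank already pays for the time he forgets.

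\subsection{Piles and tokens}

\begin{defi}\label{def:pile}
A \emph{pile game} $\cP$ consists of:
\begin{itemize}
\item a finite set $V$ of vertices, two further \emph{terminal} vertices $\top$ and $\bot$, and a finite non-empty set $\Sigma$ of actions;
\item for each $v\in V$ and $a\in\Sigma$, a finite non-empty set $E(v,a)$ of edges leaving $v$, each with a target in $V\cup\{\top,\bot\}$;
\item for each $v\in V$, a finite set $K_v$ of \emph{piles} and an upward-closed family $U_v$ of non-empty subsets of $K_v$;
\item for each edge $e$ from $v$ to $v'\in V$, a map $\tau_e:K_v\to K_{v'}\cup\{\bank,\bin\}$ and a map $\beta_e:K_{v'}\cup\{\bank\}\to\N$.
\end{itemize}
The \emph{width} of $\cP$ is $k=\max_v|K_v|$. We fix an integer $B\ge1$ with $\sum_i\beta_e(i)\le B$ for all $e$.
\end{defi}

In a round at $v$, Eve chooses $a\in\Sigma$ and Adam chooses $e\in E(v,a)$. If the target of $e$ is terminal, the play ends. Otherwise all piles $i$ are simultaneously emptied into $\tau_e(i)$, and then $\beta_e(i)$ new tokens are created in each place $i$. Tokens in the bank or the bin stay there forever.

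A \emph{configuration} is a triple $(v,m,t)$, where $t$ is the time and $m:K_v\cup\{\bank\}\to\N$ gives the numbers of tokens, with $\sum_i m(i)\le Bt$. The play \emph{from $v$} starts in $(v,0,0)$.

Let $n\ge2$ be an integer. A pile or the bank is \emph{$n$-heavy} if it holds more than $t/n$ tokens. The configuration is \emph{$n$-bad} if
\begin{itemize}
\item $t\ge n$,
\item the bank is not $n$-heavy, and
\item the set of $n$-heavy piles does not belong to $U_v$.
\end{itemize}
Reaching $\bot$ counts as reaching an $n$-bad configuration for every $n$. Reaching $\top$ never does. If $n'\ge n$, then every $n'$-bad configuration is $n$-bad.

\begin{defi}\label{def:win}
\emph{Eve wins from $v$} if there is an integer $C\ge1$ such that, for every $n\ge2$, she can force an $n$-bad configuration within $n^C$ rounds. \emph{Adam wins from $v$} if there is $n\ge2$ for which he has:
\begin{enumerate}
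\item[(A1)] a strategy that avoids $n$-bad configurations, and
\item[(A2)] a strategy under which every play either ends in $\top$, or is infinite and has the following property: for infinitely many $t$, at least $t/n$ of the tokens created in the first $t$ rounds never reach the bin.
\end{enumerate}
\end{defi}

The two players cannot both win from $v$. The constants $C$ and $n$ can always be increased, so finitely many wins have common constants.

\begin{thm}\label{thm:pile}
Every vertex of a pile game is won by Eve or by Adam. For a game of size $s$ and width $k$, the winners can be computed in time $(2^{k^2}s)^{O(k+1)}$.
\end{thm}

\subsection{From automaton games to pile games}
\label{sec:reduction}

We deduce Theorem~\ref{thm:automaton} from Theorem~\ref{thm:pile}. We may assume that a transition of $\cA$ is determined by its source, letter and target. Let $\Lambda$ be the largest weight. For $R\subseteq Q$ and a word $w$, let $Rw$ be the set of states reached from $R$ by runs on $w$. When the play starts from $R$, we call $Rw$ the \emph{knowledge set}.

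Let $\cZ$ be a family of non-empty subsets of $Q$. We define a pile game $\cP(\cZ)$. A vertex is a laminar family $\cL$ (any two members are nested or disjoint) of non-empty subsets of $Q$, whose union $R$ belongs to $\cZ$ and which contains all singletons of $R$. Its piles are the members of $\cL$, of which there are at most $2|Q|$. The family $U_\cL$ consists of all non-empty sets of piles. For each letter $x=(a,o)$, the set $E(\cL,a)$ contains the following edges.
\begin{itemize}
\item If $Rx=\emptyset$, an edge to $\bot$.
\item If $Rx\ne\emptyset$ and $Rx\notin\cZ$, an edge to $\top$.
\item Otherwise, an edge for each map $\varphi:Rx\to R$ such that $(\varphi(q),x,q)$ is a transition for all $q\in Rx$. The edge moves each pile $S$ to $\varphi^{-1}(S)$, or to the bin if this set is empty. On each pile $\{q\}$ it creates as many tokens as the weight of $(\varphi(q),x,q)$. Its target is the laminar family consisting of the non-empty sets $\varphi^{-1}(S)$ and the singletons of $Rx$.
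\end{itemize}
The bank is not used. We identify $R\in\cZ$ with the vertex formed by its singletons.

\begin{runex}
Suppose that Eve plays $\wait^s\,\serve\,\wait^s$ and Adam always chooses the most expensive predecessors. Then the piles $\{2\}$ and $\{3\}$ hold $s-1$ tokens each, and $\{1,2\}$ holds one token. At the next service, Adam chooses $2$ or $3$ as the predecessor of state $3$. Either way, one of the two large piles goes to the bin.
\end{runex}

In a play from $R$, the maps $\varphi$ select one run from $R$ to each state $q$ of the knowledge set. By induction on time,
\begin{equation}\label{eq:selected}
\text{the weight of the selected run to $q$ is }\sum_{S\ni q}m(S).
\end{equation}
If every $\varphi(q)$ is chosen to maximise this weight, then the selected runs have maximal weight among all runs from $R$ to their last states.

\begin{lem}\label{lem:branch}
Suppose that an infinite play of $\cP(\cZ)$ from $R$ has the property in {\normalfont(A2)}. Then its word has a run from $R$ of mean weight at least $1/(n|Q|)$.
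\end{lem}

\begin{proof}
The maps $\varphi$ define a forest whose nodes are pairs of a state and a time. Each level has at most $|Q|$ nodes, so there are at most $|Q|$ infinite branches from the roots. Each of them is a run. A token created on $\{q\}$ at time $u$ lies, at any later time, on the pile formed by the descendants of $(q,u)$, if there are any. If it never reaches the bin, then $(q,u)$ is on an infinite branch by K\"onig's lemma. So for infinitely many $t$, the weights of the infinite branches up to time $t$ sum to at least $t/n$. One branch has weight at least $t/(n|Q|)$ for infinitely many $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:automaton}]
The statements (E) and (A) exclude each other. Let $\cZ_0$ consist of all non-empty subsets of $Q$, and let $\cZ_{j+1}$ consist of the sets $R\in\cZ_j$ from which Eve wins $\cP(\cZ_j)$. The sequence stabilises at some $\cZ$ within $2^{|Q|}$ steps. Each pile game has exponential size and width at most $2|Q|$. By Theorem~\ref{thm:pile}, we can compute $\cZ$ in exponential time.

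\emph{If $I\notin\cZ$, then {\normalfont(A)} holds.} From a knowledge set in $\cZ_j\setminus\cZ_{j+1}$, Adam follows a winning strategy of $\cP(\cZ_j)$. If it reaches $\top$, the new knowledge set is non-empty and was removed earlier, and he starts again from it. This divides every play into at most $2^{|Q|}$ stages. Every run from a knowledge set continues a run from $I$.

If he uses the strategies (A2), Lemma~\ref{lem:branch} applied to the last stage gives the first property. Suppose that he uses the strategies (A1), with common parameter $n$. Within the first $t$ rounds, some stage lasts $d\ge t/2^{|Q|}-1$ rounds without reaching $\top$. If $d\ge n$, some pile then holds more than $d/n$ tokens. By~\eqref{eq:selected}, this gives the second property.

\emph{If $I\in\cZ$, then {\normalfont(E)} holds.} Eve wins $\cP(\cZ)$ from every $R\in\cZ$, with a common exponent $C$. In the automaton game she follows her strategy for a parameter $n$, supplying the maximising maps $\varphi$ herself. If the knowledge set becomes empty, then $g=-\infty$ from then on. Otherwise she completes a \emph{block} of $d$ rounds, with $n\le d\le n^C$. After the block the knowledge set is again in $\cZ$, and no pile is $n$-heavy. By~\eqref{eq:selected}, every run from $R$ on the block has weight at most $2|Q|d/n$.

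Repeating blocks with a fixed $n$ is a finite-memory strategy. It ensures $g(w)\le2|Q||w|/n+\Lambda n^C$.

Now let $\gamma=1/(C+1)$, and use $n=\lceil(s+2)^\gamma\rceil$ for a block that starts at time $s$. This block has at most $2^C(s+2)^{1-\gamma}$ rounds. Every round $u$ of the block therefore satisfies $u\le(2^C+1)(s+2)$, so that $1/n=O(u^{-\gamma})$. Up to time $t$, the completed blocks contribute $O(\sum_{u\le t}u^{-\gamma})=O(t^{1-\gamma})$ to any run. The unfinished block also contributes $O(t^{1-\gamma})$.
\end{proof}

\section{Decision procedure}
\label{sec:procedure}

Fix a pile game $\cP$ of width $k$. We prove Theorem~\ref{thm:pile} by induction on $k$, and so assume it for all games of smaller width.

\subsection{Types and the opening game}

A \emph{type} is a pair $(v,H)$ with $v\in V$ and $H\subseteq K_v$. For an edge $e$ from $v$ to $v'\in V$, we write $He=\tau_e(H)\cap K_{v'}$. We say that $e$ \emph{banks} $H$ if $\bank\in\tau_e(H)$.

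The procedure maintains a set $W\subseteq V$ and a set $Y$ of types. They hold the vertices and types that have not yet been shown to lose for Adam. At all times,
\begin{equation}\label{eq:Y}
(v,H)\in Y\quad\text{implies}\quad v\in W\text{ and }H\in U_v.
\end{equation}
In particular, $(v,\emptyset)\notin Y$. An edge is \emph{losing} if its target is $\bot$ or lies in $V\setminus W$.

The \emph{opening game} for $(W,Y)$ is played on the types with vertex in $W$. It tracks the set of non-empty piles. Suppose that the players choose the edge $e$, with target $v'$, from the type $(v,H)$.
\begin{itemize}
\item If $e$ is losing, Adam loses.
\item Otherwise he wins if $v'=\top$, or $e$ banks $H$, or $\beta_e(\bank)>0$.
\item Otherwise let $H'=He\cup\{i\in K_{v'}:\beta_e(i)>0\}$. He wins if $(v',H')\in Y$. If not, the play continues from $(v',H')$.
\end{itemize}
Adam loses all infinite plays. This is a finite reachability game. If he wins it, he can do so within $T$ rounds, where $T$ is the number of types. If he does not, Eve can ensure that the play is infinite or ends with a losing edge.

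\subsection{Derived games}

A \emph{position} is a triple $p=(v,O,N)$, where $O$ and $N$ are disjoint subsets of $K_v$. For an edge $e$ from $v$ to $v'\in V$, let
\[
pe=(v',\ Oe\setminus Ne,\ Ne).
\]
Let $X$ be a set of positions. The position $p$ is \emph{open} if
\begin{itemize}
\item $p\notin X$,
\item $(v,O\cup N)\in Y$, and
\item $(v,O\setminus\{i\},N\cup\{i\})\in X$ for every $i\in O$.
\end{itemize}

\begin{defi}\label{def:derived}
The vertices of the \emph{derived game} $\cP[W,Y,X]$ are the open positions, and its actions are those of $\cP$. At $p=(v,O,N)$, the set of piles is $K_v\setminus(O\cup N)$. A set $S$ of these piles belongs to $U_p$ if $(v,O,N\cup S_0)\in X$ for some $S_0\subseteq S$. Each $e\in E(v,a)$ gives one edge in $E(p,a)$, according to the first rule that applies.
\begin{enumerate}
\item[(R1)] If $e$ is losing, the edge goes to $\bot$.
\item[(R2)] If the target of $e$ is $\top$, or $e$ banks $O\cup N$, or $pe\in X$, the edge goes to $\top$.
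\item[(R3)] If $pe$ is not open, or $|Oe\setminus Ne|<|O|$, the edge goes to $\bot$.
\item[(R4)] Otherwise the edge goes to $pe=(v',O',N')$. It moves and creates tokens as $e$ does, except that tokens destined for a pile of $O'$ go to the bank, and tokens destined for a pile of $N'$ are discarded.
\end{enumerate}
\end{defi}

Each $U_p$ is upward closed, and it does not contain $\emptyset$ because $p\notin X$. By~\eqref{eq:Y}, the set $O\cup N$ is non-empty at every open position. So the derived game is a pile game of width at most $k-1$. If $k=0$, there are no open positions.

\begin{lem}\label{lem:simulate}
Consider a path of the derived game that uses only rule {\normalfont(R4)} and ends at $(v',O',N')$, together with the corresponding path of $\cP$. Count only the tokens created along these paths. Then each pile of the derived game holds the same tokens as in $\cP$. The bank of the derived game holds the tokens that lie, in $\cP$, in the bank or on a pile of $O'$. All other tokens lie, in $\cP$, in the bin or on a pile of $N'$.
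\end{lem}

\begin{proof}
Let $e$ lead from $(v,O,N)$ to $(v',O',N')$ under (R4). Since (R2) does not apply, $\tau_e(N)\subseteq N'\cup\{\bin\}$. Since (R3) does not apply, $|O'|=|O|$, and hence $\tau_e(O)=O'$. The statement follows by induction on the length of the path.
\end{proof}

\subsection{EXPTIME algorithm}

Start with $W=V$ and $Y=\{(v,H):H\in U_v\}$, and repeat the following steps.
\begin{enumerate}
\item Let $X_0=\{(v,O,N):(v,N)\in Y\}$. Obtain $X_{j+1}$ by adding to $X_j$ the open positions from which Adam wins $\cP[W,Y,X_j]$. These are found by a recursive call. Stop at the first $J$ with $X_{J+1}=X_J$, and let $X=X_J$.
\item Let $W'$ be the set of $v\in W$ such that Adam wins the opening game from $(v,\emptyset)$.
\item Let $Y'=\{(v,H)\in Y:v\in W'\text{ and }(v,H,\emptyset)\in X\}$.
\item If $(W',Y')=(W,Y)$, return $W$. Otherwise replace $(W,Y)$ by $(W',Y')$.
\end{enumerate}
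These steps preserve~\eqref{eq:Y}.

\begin{runex}
Consider the first derived game for $\cP(\cZ_0)$, at a position whose knowledge set is $\{1,2,3\}$, where $N$ is empty and $O$ consists of the single pile $\{3\}$. Eve plays $\wait^n\,\serve$. If Adam chooses $2$ as the predecessor of $3$, he discards the pile in $O$, and (R3) sends the play to $\bot$. If he chooses $3$, only one of the new tokens survives, and the configuration is $n$-bad. So Adam can protect an old large pile, but he cannot build a new one at the same time.
\end{runex}

The next two sections prove the following statements.

\begin{prop}\label{prop:eve}
Eve wins from every vertex outside the returned set.
\end{prop}

\begin{prop}\label{prop:adam}
Adam wins from every vertex of the returned set.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:pile}]
Only the running time remains. The outer loop runs at most $|V|(2^k+1)+1$ times, and step~1 makes at most $|V|3^k+1$ recursive calls. A derived game has size $2^{O(k)}s$, and the recursion has depth at most $k$. So every game encountered has size $2^{O(k^2)}s$. Each call does a polynomial amount of work in this size, and makes polynomially many further calls. The total time is $(2^{k^2}s)^{O(k+1)}$.
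\end{proof}

\section{Deletion implies a win for Eve}
\label{sec:eve}

We first say what it means for Eve to defeat a type.

\begin{defi}\label{def:refute}
Eve \emph{refutes} $(v,H)$ if there is an integer $C\ge1$ with the following property for every $n\ge2$. Let $(v,m,t)$ be a configuration with $t\ge n^C$, in which the bank and the piles outside $H$ hold at most $t/n^C$ tokens in total. Then Eve can force an $n$-bad configuration by time $t^C$.
\end{defi}

Here too, $C$ can always be increased.

\begin{lem}\label{lem:restart}
Suppose that Eve wins from $v$. Then there is $C$ such that, from every configuration $(v,m,t)$ and for every $n\ge2$, she can force an $n$-bad configuration by time $(n+t)^C$. In particular, she refutes every type $(v,H)$.
\end{lem}

\begin{proof}
She ignores the tokens already present and follows her strategy for $n'=2n(Bt+1)$. This takes at most polynomially many rounds in $n+t$. Unless the play reaches $\bot$, it takes $d\ge n'$ rounds. A place that holds at most $d/n'$ new tokens then holds at most $d/n'+Bt\le d/n$ tokens in all, so it is not $n$-heavy. Hence the configuration is $n$-bad. For the last statement, note that $t\ge n$ gives $(n+t)^C\le t^{2C}$.
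\end{proof}

Proposition~\ref{prop:eve} follows from this invariant of the outer loop:
\begin{equation}\label{eq:inv}
\text{Eve wins from every $v\notin W$, and refutes every type outside $Y$.}
\end{equation}
It holds initially. Indeed, if $H\notin U_v$, every configuration allowed by Definition~\ref{def:refute} with $C=1$ is already $n$-bad.

Assume~\eqref{eq:inv} at the start of an iteration. Let $C_0$ be an exponent that works in Lemma~\ref{lem:restart} for all $v\notin W$, and in Definition~\ref{def:refute} for all types outside $Y$. The next two lemmas, with Lemma~\ref{lem:restart}, prove~\eqref{eq:inv} for $(W',Y')$.

\begin{lem}
Eve wins from every $v\in W\setminus W'$.
\end{lem}

\begin{proof}
Given $n$, she follows her winning strategy in the opening game for $n^{C_0}$ rounds. If a losing edge is taken, the play reaches $\bot$ or Lemma~\ref{lem:restart} applies. Otherwise, at time $n^{C_0}$, the bank is empty and the non-empty piles form a type outside $Y$. She refutes this type. In both cases the total time is polynomial in $n$.
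\end{proof}

\begin{lem}
Eve refutes every type $(v,H)\in Y$ with $(v,H,\emptyset)\notin X$.
\end{lem}

\begin{proof}
Note that $k\ge1$, since $H\ne\emptyset$. Let $\cP'=\cP[W,Y,X]$. As $X$ is stable in step~1, Adam wins from no vertex of $\cP'$. By the induction on width, Eve wins from all of them, with a common exponent $C_1$. For $n\ge2$, put
\[
r=n^{C_0},\qquad n'=3kr,\qquad D=(n')^{C_1}.
\]
Choose $C\ge3C_0$, independent of $n$, such that
\begin{equation}\label{eq:C}
n^C\ge3r(k+1)BD\quad\text{for all }n\ge2.
\end{equation}
Consider a configuration at $v$ with time $t_0\ge n^C$, and with at most $t_0/n^C$ tokens in the bank and the piles outside $H$. We call the tokens in its bank and piles \emph{old}, and those created later \emph{new}.

\emph{The strategy.} Eve maintains a position $p=(u,O,N)\notin X$, where $u$ is the current vertex. Initially $p=(v,H,\emptyset)$. She repeatedly carries out the first instruction that applies.
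\begin{enumerate}[label=(\alph*)]
\item If $(u,O\cup N)\notin Y$, she stops.
\item If the time is at least $3rBt_0$, she stops.
\item If $p$ is not open, there is $i\in O$ with $(u,O\setminus\{i\},N\cup\{i\})\notin X$. She replaces $p$ by this position.
\item Otherwise she plays a \emph{phase}. She follows her strategy in $\cP'$ from $p$ for the parameter $n'$, counting only the time and tokens of this phase.
\end{enumerate}
A phase lasts at most $D$ rounds and never reaches $\top$ in $\cP'$. It ends in one of three ways.
\begin{itemize}
\item It reaches an $n'$-bad configuration of $\cP'$ at a position $(u',O',N')$. We call the phase \emph{complete}. Let $S$ be the set of $n'$-heavy piles of $\cP'$. By the definition of $U_{(u',O',N')}$, the position $(u',O',N'\cup S)$ is not in $X$. Eve continues from it.
\item It reaches $\bot$ by (R3), along an edge $e$ from a position $p'$. We call the phase \emph{interrupted}. Since (R2) did not apply, $p'e\notin X$. Eve continues from $p'e$.
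\item It reaches $\bot$ by (R1). Eve stops.
\end{itemize}

The size of $O$ never increases. If a phase is interrupted, then either its last edge decreases $|O|$, or the new position is not open. In the second case Eve next stops or decreases $|O|$ by (c). So at most $k+1$ phases are interrupted.

Every phase takes at least one round, and instruction (c) applies at most $k$ times. Hence Eve stops, at a time $t\le3rBt_0+D$. By~\eqref{eq:C},
\begin{equation}\label{eq:time}
n+t\le t_0^2+2t_0\le t_0^3.
\end{equation}
If she stops because of (R1), the play of $\cP$ has reached $\bot$ or Lemma~\ref{lem:restart} applies. By~\eqref{eq:time}, she obtains an $n$-bad configuration by time $t_0^{3C_0}$. From now on, suppose that she stops by (a) or (b).

\emph{Counting tokens.} No edge taken has banked $O\cup N$. So a token that has been on a pile of $N$ is now on a pile of $N$ or in the bin. Likewise, the old tokens of $H$ are now on piles of $O\cup N$ or in the bin.

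Consider the tokens created in a complete phase of $d$ rounds. The game $\cP'$ has at most $k-1$ piles and a bank. By Lemma~\ref{lem:simulate}, all but at most $kd/n'=d/(3r)$ of these tokens are in the bin or on a pile of $N'\cup S$ when the phase ends. The interrupted phases together create at most $(k+1)BD\le t/(3r)$ tokens, by~\eqref{eq:C}. Therefore
\begin{equation}\label{eq:new}
\text{at most $2t/(3r)$ new tokens are in the bank or on piles outside $N$.}
\end{equation}

\emph{Finishing the play.} Suppose that Eve stops by (a). At most $t_0/n^C\le t/(3r)$ old tokens are in the bank or on piles outside $O\cup N$. By~\eqref{eq:new}, these places hold at most $t/r$ tokens in total. Also $(u,O\cup N)\notin Y$.

Suppose that she stops by (b). There are at most $Bt_0\le t/(3r)$ old tokens altogether. By~\eqref{eq:new}, the bank and the piles outside $N$ hold at most $t/r$ tokens. Also $(u,N)\notin Y$, because $p\notin X_0$.

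In both cases $t\ge r=n^{C_0}$, so Eve can refute the type obtained. By~\eqref{eq:time}, she forces an $n$-bad configuration by time $t^{C_0}\le t_0^{3C_0}\le t_0^C$.
\end{proof}

\section{Survival implies a win for Adam}
\label{sec:adam}

We now use the sets $W$, $Y$ and $X_0\subseteq\dots\subseteq X_J=X$ of the last iteration. They have two properties. Adam wins the opening game from $(v,\emptyset)$ for every $v\in W$, and $(v,H,\emptyset)\in X$ for every $(v,H)\in Y$.

The \emph{rank} of $p\in X$ is the least $j$ with $p\in X_j$. A position of rank $j+1$ is a vertex of $\cP_j=\cP[W,Y,X_j]$ from which Adam wins. Let $n_1\ge2$ be a common parameter for all these wins. Put
\[
L_0=\max(T,n_1),\qquad
\alpha=\min\Bigl(\frac1{L_0},\ \frac1{(k+1)(J+1)n_1}\Bigr),\qquad
c=\frac{\alpha}{J+1}.
\]

\subsection{Epochs}

\begin{lem}\label{lem:epoch}
Let $L\ge n_1$ be an integer and let $(v,H)\in Y$. Suppose that the play is at $v$, and that each pile of $H$ holds at least $\alpha L$ tokens. Adam can force one of the following outcomes, after at least one and at most $JL$ rounds.
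\begin{enumerate}[label={\normalfont(\roman*)}]
\item The play ends in $\top$.
\item The play is at a vertex of $W$, and the bank holds at least $\alpha L$ tokens.
\item The play is at a vertex $v'$, and there is $(v',H')\in Y$ such that each pile of $H'$ holds at least $\alpha(J+1)L$ tokens.
\end{enumerate}
Until then, at each vertex $u$ visited, the piles holding at least $\alpha L$ tokens form a set in $U_u$.
\end{lem}

\begin{proof}
Adam maintains a position $(u,O,N)$ such that each pile of $O$ holds at least $\alpha L$ tokens, and each pile of $N$ holds at least $\alpha(J+1)L$ tokens. This property is preserved when $p$ is replaced by $pe$. He starts from $(v,H,\emptyset)\in X$, whose rank is positive because $(v,\emptyset)\notin Y$.

At a position of rank $0$, outcome (iii) holds with $H'=N$. At a position of rank $j+1$, he follows his strategy (A1) in $\cP_j$ for $L$ rounds, or until it reaches $\top$. This strategy never reaches $\bot$. All positions visited in $\cP_j$ are open, so they satisfy $u\in W$ and $O\cup N\in U_u$. This gives the last statement of the lemma.

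Suppose that $\top$ is reached along an edge $e$ from a position $p$. Then (R2) applies and $e$ is not losing. So (i) holds, or $e$ banks $O\cup N$ and (ii) holds, or $pe\in X_j$ and Adam continues from $pe$.

Suppose instead that $L$ rounds pass and the position is $(u,O,N)$. The configuration of $\cP_j$ is not $n_1$-bad, and $L\ge n_1$. We use Lemma~\ref{lem:simulate} in two cases.
\begin{itemize}
\item The $n_1$-heavy piles of $\cP_j$ include a set $S_0$ with $(u,O,N\cup S_0)\in X_j$. Each pile of $S_0$ holds more than $L/n_1\ge\alpha(J+1)L$ tokens. Adam continues from this position.
\item The bank of $\cP_j$ holds more than $L/n_1$ tokens. In $\cP$, they are spread over the bank and at most $k$ piles of $O$. One of these places holds more than $L/((k+1)n_1)\ge\alpha(J+1)L$ tokens. If it is the bank, (ii) holds. If it is $i\in O$, Adam continues from $(u,O\setminus\{i\},N\cup\{i\})$, which lies in $X_j$ because $(u,O,N)$ is open.
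\end{itemize}
Each time he continues, the rank has decreased. So the process ends within $JL$ rounds.
\end{proof}

We call the part of the play described by Lemma~\ref{lem:epoch} an \emph{epoch with parameter $L$}.

\subsection{Sessions}

A \emph{session} starts at any vertex $v\in W$. During a session, Adam counts only the time and the tokens of that session.

He first plays his winning strategy in the opening game from $(v,\emptyset)$. This takes between $1$ and $T$ rounds. If it puts a token in the bank, the session ends. Otherwise, unless the play ends in $\top$, it reaches a type $(v',H)\in Y$ in which each pile of $H$ holds at least $1\ge\alpha L_0$ tokens. He then plays epochs with parameters $L_i=(J+1)^iL_0$, for $i=0,1,2,\dots$. After outcome (iii) he starts the next epoch. After outcome (ii) the session ends.

By induction, epoch $i$ starts at a session time of at most $L_i$, and finishes at a session time of at most $L_i+JL_i=L_{i+1}$. Since $\alpha L_i=cL_{i+1}$ and $cT\le1$, we obtain:
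\begin{enumerate}
\item[(S1)] If a session ends after $s$ rounds, it ends at a vertex of $W$ and has put at least $cs$ of its own tokens in the bank.
\item[(S2)] If an epoch is under way at session time $s$ and vertex $u$, the piles holding at least $cs$ tokens form a set in $U_u$. If the epoch is just starting from $(u,H)\in Y$, each pile of $H$ holds at least $cs$ tokens.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:adam}]
\emph{Condition {\normalfont(A1)}.} Adam plays one session after another, and so never reaches $\bot$. Consider a time $t>2T$, and let $s$ be the time spent in the current session. If $s\le t/2$, the bank holds at least $c(t-s)\ge ct/2$ tokens by (S1). Otherwise $s>T$, so an epoch is under way. By (S2), the piles holding at least $ct/2$ tokens form a set in the family $U_u$ of the current vertex. Hence no configuration is $n$-bad when $n>\max(2T,2/c)$.

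\emph{Condition {\normalfont(A2)}.} Suppose that the play is at a vertex of $W$ at time $t_0$. We show that Adam can force one of three outcomes.
\begin{enumerate}[label=(\arabic*)]
\item The play ends in $\top$.
\item For some $t>t_0$, the play is, at time $t$ or later, at a vertex of $W$, and at least $ct/4$ of the tokens created in the first $t$ rounds are in the bank.
\item The play is infinite, and for infinitely many $t$, at least $t/(2n_1)$ of the tokens created in the first $t$ rounds never reach the bin.
\end{enumerate}
Starting again after each outcome (2) then gives (A2) for every $n\ge\max(4/c,2n_1)$.

Adam plays sessions until the first time $t>2t_0$ at which a session ends or an epoch starts. Such a time exists unless the play ends in $\top$, since all openings and epochs are finite. If completed sessions cover at least half of the last $t-t_0$ rounds, then (2) holds by (S1). Otherwise an epoch is starting from some $(v,H)\in Y$, at a session time greater than $t/4$. By (S2), each pile of $H$ holds at least $ct/4$ tokens, all created in the first $t$ rounds.

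Adam now abandons the session. He maintains a position $(u,O,\emptyset)$, starting from $(v,H,\emptyset)\in X$. Its third component stays empty, so it never has rank $0$. Each pile of $O$ contains all the tokens of some pile of $H$. From a position of rank $j+1$, he follows his strategy (A2) in $\cP_j$.

If this strategy reaches $\top$, then (R2) applies and the edge is not losing. So (1) holds, or a pile of $O$ is banked and (2) holds, or the new position lies in $X_j$. In the last case he continues from it, with a smaller rank. This can happen only finitely often.

The remaining possibility is that the play stays in one game $\cP_j$ from some time $t_1$ on. For infinitely many $d$, at least $d/n_1$ of the tokens created in the next $d$ rounds are never discarded in $\cP_j$. By Lemma~\ref{lem:simulate}, they never reach the bin of $\cP$. For $d\ge t_1$ we have $d/n_1\ge(t_1+d)/(2n_1)$, so (3) holds.
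\end{proof}

This completes the proofs of Theorems~\ref{thm:pile}, \ref{thm:automaton} and~\ref{thm:main}.

\section{Matrix multiplication games}
\label{sec:matrices}

A \emph{matrix multiplication game}~\cite{ACDDHK16} is given by a finite set of $d\times d'$ matrices for the minimiser Eve, and a finite set of $d'\times d$ matrices for the maximiser Adam. In round $i$, Eve chooses $A_i$ and then Adam chooses $B_i$. The payoff is
\[
\limsup_{t\to\infty}\|A_1B_1\cdots A_tB_t\|^{1/t}.
\]
We consider matrices over $\N$, and take the sum of the entries as the norm.

\begin{thm}\label{thm:mmg}
For matrices over $\N$, deciding whether Eve can guarantee a payoff of at most $1$ is EXPTIME-complete. If she can, she has a strategy that keeps the norm after $t$ rounds below $\exp(O(t^{1-\gamma}))$ for some $\gamma>0$. If she cannot, Adam can guarantee a payoff of at least $1+\delta$ for some $\delta>0$.
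\end{thm}

We detect exponential growth through pairs of distinct paths with the same endpoints, as in the study of ambiguity~\cite{WS91,JPB08}. Define an automaton whose states are the pairs in $\{1,\dots,d\}^2$, the diagonal pairs being initial. A letter is a pair of moves $(A,B)$. With $M=AB$, this letter labels a transition from $(p,p')$ to $(q,q')$ whenever $M_{pq}>0$ and $M_{p'q'}>0$. The weight is $1$ if $q=q'$ and either $p\ne p'$ or $M_{pq}\ge2$. Otherwise the weight is $0$. Let $b\ge1$ bound the norms of all the products $AB$.

\begin{lem}\label{lem:paths}
Let $w$ be a play of length $t$ with product $M_1\cdots M_t$. If $g(w)=-\infty$, the product is zero. Otherwise
\[
2^{g(w)}\le\|M_1\cdots M_t\|\le d^2\sum_{j\le g(w)}\binom tj b^j\le d^2(1+bt)^{g(w)}.
\]
\end{lem}

\begin{proof}
Consider the layered graph with $(M_i)_{pq}$ parallel edges from $(p,i-1)$ to $(q,i)$. The norm of the product is the number of paths from layer $0$ to layer $t$. Every such path gives a run through diagonal states, which proves the first statement.

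Take a run of weight $h$, and cut it after each transition of weight $1$. This gives $h$ segments between diagonal states, followed by a remainder. Each segment yields two distinct paths with the same endpoints, and the remainder yields at least one path. So there are at least $2^h$ paths.

Call a path \emph{ambiguous} if another path has the same endpoints. Two such paths give a run between diagonal states of weight at least $1$: the transition at the last edge where they differ has weight $1$. Given a path from layer $0$ to layer $t$, repeatedly cut off its shortest ambiguous prefix. This leaves $j$ ambiguous pieces and an unambiguous remainder. Concatenating the corresponding runs shows that $j\le g(w)$. Each piece without its last edge is unambiguous, and so is determined by its endpoints. Hence the whole path is determined by its two endpoints and the last edges of the $j$ pieces. These edges lie in distinct layers, which gives the upper bound.
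\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mmg}]
Apply Theorem~\ref{thm:automaton} to this automaton. In case (E), Lemma~\ref{lem:paths} bounds the norm by $\exp(O(t^{1-\gamma}\log(t+1)))$, and a smaller $\gamma$ absorbs the logarithm. In case (A), Adam ensures $\limsup g(w)/|w|\ge c$ along the prefixes $w$ of the play. The payoff is then at least $2^c$.

For hardness, consider a game with partial observation and a set $F$ of states with $q_0\notin F$. It is EXPTIME-hard to decide whether Eve has a strategy all of whose consistent paths visit $F$~\cite{Rei84,CDHR07}. Index the matrices by $Q\setminus F$. For each action $a$, give Eve the matrix with entry $2$ at $(p,q)$ if $(p,a,q)\in\Delta$, and $0$ elsewhere. Also give her a \emph{reset} matrix, with entries $2$ in column $q_0$ and $0$ elsewhere. For each observation, give Adam the diagonal $0/1$ matrix that selects the states with that observation.

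After $t$ rounds the norm is $0$ or at least $2^t$. The set of non-zero columns of the product evolves as the knowledge set of the paths that have avoided $F$. If Eve can force a visit to $F$, she resets and then follows her strategy. By K\"onig's lemma, the product becomes zero.

Otherwise she cannot force this knowledge set to become empty from $\{q_0\}$. Finite reachability games are determined, so Adam can keep it non-empty from $\{q_0\}$, and hence from any superset. He answers each reset with $\obs(q_0)$ and restarts this strategy. The payoff is at least $2$.
\end{proof}

\begin{rem}
If Adam has only the identity matrix, the value is the lower spectral radius of Eve's matrices. By the binomial bound in Lemma~\ref{lem:paths}, it exceeds $1$ exactly when some $c$ satisfies $|w|\le c\,g(w)+c$ for all $w$. This condition is decidable in polynomial space for every max-plus automaton~\cite{DPT25}. So comparing the lower spectral radius of matrices over $\N$ with $1$ is in PSPACE.
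\end{rem}

\section{Lower mean cost}
\label{sec:liminf}

The \emph{lower mean cost} of a path is $\liminf_t\kappa_t(\pi)/t$. It leads to a different problem. Suppose that a hidden initial choice decides which of two actions costs $1$, the other being free. Eve cannot guarantee mean cost below $1/2$. She obtains lower mean cost $0$ by alternating the actions in rapidly growing blocks. Different paths may now be cheap at different times, and a breakpoint construction in the style of~\cite{MH84} suffices.

\begin{thm}
Deciding whether Eve can guarantee lower mean cost $0$ in a game with partial observation is EXPTIME-complete. If she cannot, there is $c>0$ such that every strategy has a consistent path of lower mean cost at least $c$.
\end{thm}

\begin{proof}
The reduction of Proposition~\ref{prop:hard} gives hardness. For the upper bound, we use the automaton game of Section~\ref{sec:main} and the notation of Section~\ref{sec:reduction}.

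Fix a family $\cZ$ of non-empty sets of states. A play from $R\in\cZ$ \emph{escapes} when its knowledge set becomes non-empty and outside $\cZ$. For $P\subseteq R$, let $P^+w$ be the set of states reached from $P$ by a run on $w$ of positive weight. Let $\cY_0$ be the set of pairs $(R,P)$ with $\emptyset\ne P\subseteq R\in\cZ$. Let $\cY_{j+1}$ be the set of pairs $(R,P)\in\cY_j$ from which Adam can force a finite play $w$ that escapes or satisfies $(Rw,P^+w)\in\cY_j$. This is a reachability game on the triples $(Rw,Pw,P^+w)$. So the limit $\cY$ of the sequence is computable in exponential time.

\emph{Claim 1. If $(R,P)\in\cY$, Adam can ensure that the play escapes, or has a run from $P$ whose lower mean weight is at least a fixed positive constant.}

He wins the reachability game again and again, each time replacing $(R,P)$ by $(Rw,P^+w)$. Each win takes at least one round, and at most some fixed number $T'$ of rounds. Every state of the new set $P$ is reached from the previous one with positive weight. If the play never escapes, K\"onig's lemma gives an infinite run with positive weight in every segment. Its lower mean weight is at least $1/T'$.

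\emph{Claim 2. Let $P\subseteq R\in\cZ$ with $(R,P)\notin\cY$, and let $n\ge1$. Eve can force, without escape, a finite play on which every run from $P$ has a prefix of some length $\ell\ge n$ and weight at most $\ell/n$.}

We use induction on the first $j$ with $(R,P)\notin\cY_j$. If $j=0$, then $P=\emptyset$ and there are no runs. Otherwise Eve follows her winning strategy in the reachability game for $n$ rounds, producing a play $w$ that does not escape. If $Rw=\emptyset$, she is done. Runs that are outside $P^+w$ at this point have weight $0$, so they have the required prefix. The others have weight at most $\Lambda n$. Since $(Rw,P^+w)\notin\cY_{j-1}$, she can continue by induction, with parameter $n'=2n(\Lambda n+1)$. Each of these other runs then has a prefix of length $n+\ell'$, with $\ell'\ge n'$, and of weight at most $\Lambda n+\ell'/n'\le\ell'/n$. This proves Claim~2.

Now start with all non-empty sets in $\cZ$. Remove the sets $R$ with $(R,R)\in\cY$, recompute $\cY$, and repeat until nothing changes. This takes exponential time.

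If $I$ has been removed, Adam uses Claim~1, starting again after each escape. An escape leads to a set that was removed earlier, so there are only finitely many escapes. The resulting play has a run from $I$ whose lower mean weight is at least a fixed positive constant.

If $I$ remains, Eve applies Claim~2 repeatedly, with $P=R$ the current knowledge set. If the $i$-th application starts at time $t$, she uses $n=i(\Lambda t+1)$. Every infinite run then has a prefix of length $t+\ell$, with $\ell\ge n$, and of weight at most $\Lambda t+\ell/n\le2\ell/i$. Its lower mean weight is therefore $0$.
\end{proof}

\section{Conclusion}

Mean-payoff games with partial observation are decidable at the least possible threshold, for both definitions of the average. Our procedure separates linear from polynomially sublinear cost, but it does not find the best exponent. It would be interesting to know whether, as for blind games, the growth rate of $\val(t)$ can be computed.

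\begin{thebibliography}{DDG+10}

\bibitem[ACD+16]{ACDDHK16}
E.~Asarin, J.~Cervelle, A.~Degorre, C.~Dima, F.~Horn, and V.~Kozyakin.
Entropy games and matrix multiplication games.
In \emph{STACS}, 2016. arXiv:1506.04885.

\bibitem[AGM24]{AGM24}
M.~Akian, S.~Gaubert, and L.~Marchesini.
The competitive spectral radius of families of nonexpansive mappings.
arXiv:2410.21097, 2024.

\bibitem[BD08]{BD08}
D.~Berwanger and L.~Doyen.
On the power of imperfect information.
In \emph{FSTTCS}, 2008.

\bibitem[CDHR07]{CDHR07}
K.~Chatterjee, L.~Doyen, T.~A. Henzinger, and J.-F. Raskin.
Algorithms for omega-regular games with imperfect information.
\emph{Log. Methods Comput. Sci.}, 3(3), 2007.

\bibitem[CDZ14]{CDZ14}
T.~Colcombet, L.~Daviaud, and F.~Zuleger.
Size-change abstraction and max-plus automata.
In \emph{MFCS}, LNCS 8634, pages 208--219, 2014.

\bibitem[DDG+10]{DDGRT10}
A.~Degorre, L.~Doyen, R.~Gentilini, J.-F. Raskin, and S.~Toru\'nczyk.
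Energy and mean-payoff games with imperfect information.
In \emph{CSL}, LNCS 6247, pages 260--274, 2010.

\bibitem[DPT25]{DPT25}
L.~Daviaud, D.~Purser, and M.~Tcheng.
The big-O problem for max-plus automata is decidable (PSPACE-complete).
\emph{Log. Methods Comput. Sci.}, 21(3), 2025.

\bibitem[EM79]{EM79}
A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
\emph{Int. J. Game Theory}, 8(2):109--113, 1979.

\bibitem[GO10]{GO10}
H.~Gimbert and Y.~Oualhadj.
Probabilistic automata on finite words: decidable and undecidable problems.
In \emph{ICALP}, 2010.

\bibitem[HPPR18]{HPPR18}
P.~Hunter, A.~Pauly, G.~A. P\'erez, and J.-F. Raskin.
Mean-payoff games with partial observation.
\emph{Theor. Comput. Sci.}, 735:82--110, 2018.

\bibitem[HPR18]{HPR18}
P.~Hunter, G.~A. P\'erez, and J.-F. Raskin.
Looking at mean payoff through foggy windows.
\emph{Acta Informatica}, 55(8):627--647, 2018.

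\bibitem[JPB08]{JPB08}
R.~M. Jungers, V.~Protasov, and V.~D. Blondel.
Efficient algorithms for deciding the type of growth of products of integer matrices.
\emph{Linear Algebra Appl.}, 428(10):2296--2311, 2008.

\bibitem[MH84]{MH84}
S.~Miyano and T.~Hayashi.
Alternating finite automata on $\omega$-words.
\emph{Theor. Comput. Sci.}, 32:321--330, 1984.

\bibitem[MS95]{MS95}
D.~E. Muller and P.~E. Schupp.
Simulating alternating tree automata by nondeterministic automata: new results and new proofs of the theorems of Rabin, McNaughton and Safra.
\emph{Theor. Comput. Sci.}, 141:69--107, 1995.

\bibitem[Rei84]{Rei84}
J.~H. Reif.
The complexity of two-player games of incomplete information.
\emph{J. Comput. Syst. Sci.}, 29(2):274--301, 1984.

\bibitem[Sim90]{Sim90}
I.~Simon.
Factorization forests of finite height.
\emph{Theor. Comput. Sci.}, 72(1):65--94, 1990.

\bibitem[WS91]{WS91}
A.~Weber and H.~Seidl.
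On the degree of ambiguity of finite automata.
\emph{Theor. Comput. Sci.}, 88(2):325--349, 1991.

\bibitem[ZP96]{ZP96}
U.~Zwick and M.~Paterson.
The complexity of mean payoff games on graphs.
\emph{Theor. Comput. Sci.}, 158:343--359, 1996.

\end{thebibliography}

\end{document}
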